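\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}{Assumption}
\newtheorem*{sharphyp}{Sharp Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Err}{Err}

\title{Sharp upper-tail asymptotics for the spectral radius\\ of real i.i.d.\ random matrices}
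\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $N\times N$ matrix of i.i.d.\ real sub-Gaussian entries with mean zero and variance $1/N$. We compute the probability that its spectral radius exceeds $r$, with relative error $N^{-1/2+o(1)}$. The answer is $\exp(\frac38\kappa_4(r^2-1)^2)\,\P(\chi_N^2>Nr^2)$, where $\kappa_4$ is the fourth cumulant of the normalized entries. The formula holds uniformly from $r=1+N^{-1/2}(\log N)^{O(1)}$ up to a constant $r_0>1$, so it covers moderate as well as large deviations. For sharp sub-Gaussian entries, such as random signs, $r_0$ is arbitrary. The entries need not have a density.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-Hermitian matrices: typical behavior.}
Consider
\[
X=\frac1{\sqrt N}(x_{ij})_{1\le i,j\le N},
\]
where the $x_{ij}$ are independent copies of a centered real variable $x$ of variance one. Write $\rho(X)$ for the largest modulus of an eigenvalue and $\alpha(X)$ for the largest real part. These quantities govern the stability of linear systems with random coefficients \cite{May}. For instance, $\dot y=(X-r)y$ has exponentially growing solutions exactly when $\alpha(X)>r$.

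Both quantities tend to $1$; see \cite{Gem,BY,BCG} for the spectral radius. The typical size of $\rho(X)-1$ is $\sqrt{\log N/N}$. This scale, and the Gumbel fluctuations around it, were found in \cite{RS} for real Gaussian entries and in \cite{CEX1,CEX2} for general complex entries. We study the probability of the event $\{\rho(X)>r\}$ for $r$ beyond this scale.

\subsection{Earlier work on the upper tail.}
For Gaussian entries, the eigenvalue densities are explicit \cite{EKS}. Large deviation principles at speed $N$ are proved in \cite{XZ} for the Ginibre ensembles, and upper-tail estimates for the elliptic ensembles in \cite{BLO}. In the real Ginibre case the rate for $r>1$ is
\[
I(r)=\frac{r^2-1}{2}-\log r .
\]
For non-Gaussian entries, Han proved concentration bounds in \cite{Han1}. More recently he obtained large deviation estimates at fixed radius for sub-Gaussian matrices, including a full large deviation principle under suitable hypotheses on the entries \cite{Han2}. This is the closest earlier work.

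A large deviation principle determines a probability up to a factor $e^{o(N)}$, and so does not identify the tail when $r\to1$. To our knowledge, neither the prefactor at fixed $r$ nor the tail throughout the moderate deviation range was known for non-Gaussian i.i.d.\ matrices. We determine both.

Our method comes from the Hermitian theory. Guionnet and Husson \cite{GH} introduced tilting by spherical integrals to study the top eigenvalue of Wigner matrices. McKenna \cite{McK} extended it to full-rank deformations. He evaluates the expectation over the matrix at each delocalized unit vector, and then shows that such vectors account for the spherical integral. Cook, Ducatez and Guionnet \cite{CDG} treated general sub-Gaussian entries by restricting the integral according to the localized part of the eigenvector. These results are on the exponential scale. Finer Hermitian estimates, for polynomially small probabilities, are in \cite{EX}.

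\subsection{Spherical integrals with small relative error.}
We apply the two steps of \cite{McK} to the integral
\begin{equation}\label{eq:intro}
\E_u\Big[J(u,z)\exp\Big(-\frac{N}{2\sigma^2}|(z-X)u|^2\Big)\Big].
\end{equation}
Here $u$ is uniform on the sphere, $\sigma$ is a negative power of $N$, and $J(u,z)$ is the determinant of the compression of $z-X$ to $u^\perp$. This is a spherical integral of $-(z-X)^T(z-X)$ at very low temperature, with a Jacobian inserted. Jacobians of this kind go back to \cite{EKS}, and related integrals are used for Gaussian-divisible matrices in \cite{MO}.

We keep the sign of $J$, and this has two consequences. First, the normalized integral of \eqref{eq:intro} over $z>r$ detects the event $\det(r-X)<0$. Second, $J$ is affine in each row of $X$. At fixed $u$, the expectation over $X$ therefore involves only the density of $\langle x_i,u\rangle+\sigma\xi$, with $\xi$ standard normal, and the conditional mean of the row $x_i$. For delocalized $u$ both are given by an Edgeworth expansion. No local law is needed.

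Three difficulties remain. Vectors with a few large coordinates must be discarded with polynomial precision, although the total mass can be exponentially small. If the entries are discrete, vectors with arithmetic structure must be discarded too; here we use the least common denominator of Rudelson and Vershynin \cite{RV1,RV2}. Finally, the sign of a determinant does not see a pair of outlying eigenvalues, so we also bound a rank-two version of \eqref{eq:intro}.

Section \ref{sec:main} states the result. Section \ref{sec:overview} deduces it from three propositions. Two of them concern the annealed integral and are proved in Section \ref{sec:annealed}. The third excludes localized and structured vectors and is proved in Section \ref{sec:exclude}.

\subsection*{Conventions.}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, and $s_{\min}$ for the least singular value. The $i$th row of $\sqrt NX$ is $x_i\in\R^N$. In any dimension, $\varphi_\sigma$ is the centered Gaussian density with covariance $\sigma^2\mathrm{Id}$, and $\varphi=\varphi_1$. The density with covariance $\Gamma$ is $\gamma_\Gamma$. We set $L=\log N$, and $\ell$ denotes a constant times an absolute power of $L$, which may change from line to line. The exponent $D$ is arbitrary and fixed, and $N$ is always large enough.

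\section{Main result}\label{sec:main}

\subsection{Assumptions.}
Let $\Lambda(s)=\log\E e^{sx}$, $\kappa_3=\E x^3$ and $\kappa_4=\E x^4-3$. The following is in force throughout.

\begin{assn}\label{ass}
The real variable $x$ has mean zero and variance one, and there is $a\ge1$ such that $\Lambda(s)\le as^2/2$ for all $s\in\R$.
\end{assn}

The range of $r$ is larger under the condition introduced in \cite{GH}.

\begin{sharphyp}
Assumption \ref{ass} holds with $a=1$.
\end{sharphyp}

It is satisfied by Gaussian, Rademacher and centered uniform variables.

\subsection{Main result.}
Let $\chi_N^2$ be a chi-squared variable with $N$ degrees of freedom.

\begin{thm}\label{thm}
There is an absolute constant $A$ with the following property. Under Assumption \ref{ass} there exists $r_0>1$ such that, uniformly in
\begin{equation}\label{eq:range}
1+\frac{(\log N)^A}{\sqrt N}\le r\le r_0,
\end{equation}
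the following statements hold.
\begin{enumerate}
\item Both $\P(\rho(X)>r)$ and $2\,\P(\alpha(X)>r)$ equal
\begin{equation}\label{eq:main}
\Big(1+O\Big(\frac{(\log N)^A}{\sqrt N}\Big)\Big)\exp\Big(\frac38\kappa_4(r^2-1)^2\Big)\,\P(\chi_N^2>Nr^2).
\end{equation}
\item Given $\rho(X)>r$, with conditional probability $1-O(N^{-D})$ there is exactly one eigenvalue of modulus at least $r$. It is real, and its unit eigenvector satisfies $\|v\|_\infty\le 2\log N/\sqrt N$.
\end{enumerate}
Under the Sharp Hypothesis, $r_0$ can be any finite number.
\end{thm}

The variable $\chi_N/\sqrt N$ has density
\begin{equation}\label{eq:fN}
f_N(z)=\frac{2(N/2)^{N/2}}{\Gamma(N/2)}z^{N-1}e^{-Nz^2/2}=(1+o(1))\sqrt{\frac N\pi}\,\frac{e^{-NI(z)}}{z}.
\end{equation}
Hence, in the range \eqref{eq:range},
\begin{equation}\label{eq:chi}
\P(\chi_N^2>Nr^2)=(1+o(1))\frac{e^{-NI(r)}}{\sqrt{\pi N}\,(r^2-1)}.
\end{equation}
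Since the theorem also applies to Gaussian entries, we obtain universality of moderate deviations in ratio form.

\begin{cor}
Under Assumption \ref{ass}, let $\varepsilon_N\to0$ with $\varepsilon_N\ge(\log N)^A/\sqrt N$, and let $X^{\mathrm{Gin}}$ have Gaussian entries. Then
\[
\frac{\P(\rho(X)>1+\varepsilon_N)}{\P(\rho(X^{\mathrm{Gin}})>1+\varepsilon_N)}\to1,
\qquad
\frac{\log\P(\rho(X)>1+\varepsilon_N)}{N\varepsilon_N^2}\to-1 .
\]
The same holds for $\alpha$.
\end{cor}

\begin{rem}
Some upper restriction on $r$ is necessary in general. Let $x$ have law $(1-p)\delta_0+p\,\mathcal N(0,1/p)$ with $p<1$. Making $x_{11}$ slightly larger than $r\sqrt N$ costs about $e^{-Npr^2/2}$, and it creates an outlier beyond $r$ by \cite{Tao}. For large $r$ this is much more likely than \eqref{eq:main}.
\end{rem}

\begin{rem}
The lower end of \eqref{eq:range} is the typical scale of $\rho(X)-1$ up to a power of $\log N$. We do not treat the Gumbel window itself, where non-real eigenvalues dominate, nor complex entries.
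\end{rem}

\subsection{Example: random signs.}
If $x=\pm1$ with equal probabilities, then $\kappa_4=-2$ and the Sharp Hypothesis holds. For every fixed $r>1$,
\[
\P(\rho(X)>r)=(1+o(1))\,\frac{e^{-\frac34(r^2-1)^2}}{\sqrt{\pi N}\,(r^2-1)}\;r^Ne^{-N(r^2-1)/2}.
\]
Thus a sign matrix is less likely than a Gaussian matrix to have an outlier beyond $r$, by an explicit constant factor.

\begin{quest}
What is the prefactor when the Sharp Hypothesis fails and $r$ is so large that the outlying eigenvector localizes?
\end{quest}

\section{Proof overview}\label{sec:overview}

\subsection{Frames.}
Let $K\in\{1,2\}$. A \emph{frame} is a matrix $V\in\R^{N\times K}$ with $V^TV=\mathrm{Id}$. We denote its rows by $V_j\in\R^K$ and put $g_j=\sqrt NV_j$. The symbols $\P_V$ and $\E_V$ refer to a uniformly distributed frame. Set
\[
B=\{j:|g_j|>L\},\qquad S=B^c,\qquad k=\#B,\qquad \beta=\sum_{j\in B}|g_j|^2\ge kL^2 .
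\]
For a small constant $\eta\in(0,1/4)$, the set of \emph{delocalized} frames is
\[
U=\{V:\beta\le\eta^2N\}.
\]
For $V\in U$, the matrix $\Gamma=\sum_{j\in S}V_jV_j^T$ satisfies $1-\eta^2\le\Gamma\le1$.

Let $x'$ be an independent copy of $x$. Fix $R_1$ such that the event $\mathcal Y=\{|x|,|x'|\le R_1,\ |x-x'|\ge1/R_1\}$ has positive probability. For $\theta\in\R$ and $\lambda\in\R^K$, put
\[
d(\theta)=\E[(1-\cos\theta(x-x'))\one_{\mathcal Y}],\qquad \Theta_V(\lambda)=\sum_{j\in S}d(\lambda\cdot V_j).
\]
Writing a squared modulus as a double integral gives
\begin{equation}\label{eq:char}
|\E e^{(s+i\theta)x}|\le e^{\Lambda(s)-cd(\theta)}\qquad(|s|\le1,\ \theta\in\R).
\end{equation}
Since $1-\cos y\ge cy^2$ for $|y|\le2$, we also have
\begin{equation}\label{eq:lowfreq}
\Theta_V(\lambda)\ge c|\lambda|^2\qquad(V\in U,\ |\lambda|\le\sqrt N/(R_1L)).
\end{equation}

\begin{defn}
For $V\in U$, let $\mathrm D(V)=\inf\{|\lambda|\ge L^2:\Theta_V(\lambda)\le L^2\}$. For $\sigma=N^{-b}$, with $b\ge30$ fixed, the set of \emph{unstructured} frames is
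\[
U_\sigma=\{V\in U:\mathrm D(V)>L^2/\sigma\}.
\]
\end{defn}

By \eqref{eq:lowfreq}, $\mathrm D(V)\ge\sqrt N/(R_1L)$ for every $V\in U$.

\subsection{The three main propositions.}
We use the standard bound $\P(\|X\|>R)\le e^{-cR^2N}$, valid for large $R$. The constants are chosen in the following order.
\begin{itemize}
\item Under the Sharp Hypothesis, $r_0$ is given, and we fix $R\ge r_0$ with $\P(\|X\|>R)\le e^{-N(I(r_0)+1)}$. Otherwise we fix $R\ge2$ with $\P(\|X\|>R)\le e^{-N}$.
\item Next, $\eta$ is fixed by Proposition \ref{prop:upper}.
\item Without the Sharp Hypothesis, $r_0\le2$ is fixed last, by Proposition \ref{prop:good}.
\end{itemize}
None of these depends on $b$.

Let $\cT_r$ be the set of real $K\times K$ matrices $T$ with $\|T\|\le R+1$ whose eigenvalues all have modulus at least $r$. Let $\cG_\sigma$ be the event that $\|X\|\le R$ and that, for $K=1,2$,
\[
V\text{ a frame},\quad T\in\cT_r,\quad |VT-XV|\le L\sigma\qquad\Longrightarrow\qquad V\in U_\sigma .
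\]

\begin{prop}\label{prop:good}
There exist $r_0>1$, arbitrary under the Sharp Hypothesis, and $c>0$ such that $\P(\cG_\sigma^c)\le e^{-N(I(r)+c)}$ for $1\le r\le r_0$. Moreover, for $K=1$ we have $\P_V(U\setminus U_\sigma)\le N^{-N/4}$.
\end{prop}

For a frame $V$, a real $K\times K$ matrix $T$ and $z\in\C$, define
\[
t_i=T^Tg_i,\qquad w^\sigma_{V,T}=\prod_{i=1}^N\varphi_\sigma(t_i-V^Tx_i),
\]
\[
A_z=(z-X)(z-X)^*,\qquad \Delta_z=\frac{\det(A_z+N^{-9})}{|z|^{2N}}.
\]
Up to normalization, $w^\sigma_{V,T}$ equals $\exp(-N|VT-XV|^2/2\sigma^2)$.

\begin{prop}\label{prop:upper}
If $\eta$ is small enough, the following holds with $C$ independent of $b$. For every measurable $\cV\subset U_\sigma$, every $\tilde\sigma\in[\sigma,2\sigma]$, every $T$ with $\|T\|\le R+1$, and every $z\in\C$ with $1+L^A/\sqrt N\le|z|\le R+1$,
\[
\E_V\Big[\one_{\cV}\,\E\big[(1+\Delta_z)w^{\tilde\sigma}_{V,T}\big]\Big]\le CN\,\P_V(\cV)^{1/2}\,(2\pi)^{-KN/2}e^{-N|T|^2/2}.
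\]
\end{prop}

When $K=1$ we write $u$ for $V$ and $z$ for $T$. With $P=1-uu^T$, the Jacobian in \eqref{eq:intro} is
\begin{equation}\label{eq:J}
J(u,z)=\det\big((z-X)P+uu^T\big)=\det(z-X)\,\langle u,(z-X)^{-1}u\rangle ,
\end{equation}
where the last expression requires $z-X$ to be invertible.

\begin{prop}\label{prop:exact}
Let $K=1$. There is a set $\cV_0\subset U_\sigma$ with $\P_V(\cV_0^c)\le N^{-D}$ for every $D$, such that uniformly in $u\in\cV_0$ and $z\in[1,R+1]$,
\[
\E[J(u,z)w^\sigma_{u,z}]=\big(1+O(\ell N^{-1/2})\big)\,e^{\frac38\kappa_4(z^2-1)^2}\,z^{N-1}(2\pi)^{-N/2}e^{-Nz^2/2}.
\]
\end{prop}

\subsection{Lower bounds on the quenched integral.}
The next two lemmas are deterministic. The first shows that an approximate null vector forces the integral to be large.

\begin{lem}\label{lem:volume}
Let $\cS$ be a linear map on $\R^n$, let $|\cS G_0|\le h$, and let $\sigma,\varrho>0$. Put $\mathcal K=\{\omega:|\omega|\le2\sigma\sqrt{n/\varrho},\ |\cS\omega|\le2\sigma\sqrt n\}$. Then
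\[
\det(\cS^T\cS+\varrho)^{1/2}\int_{G_0+\mathcal K}\varphi_\sigma(\cS G)\dd G\ge\tfrac12e^{-h^2/2\sigma^2}.
\]
\end{lem}
\begin{proof}
The set $\mathcal K$ is symmetric. Averaging over $\pm\omega$ shows that the integral is at least $e^{-h^2/2\sigma^2}\int_{\mathcal K}\varphi_\sigma(\cS\omega)\dd\omega$. The function $\det(\cS^T\cS+\varrho)^{1/2}\varphi_\sigma(\cS\omega)$ dominates the Gaussian density with covariance $\sigma^2(\cS^T\cS+\varrho)^{-1}$. By Markov's inequality, that Gaussian violates each constraint defining $\mathcal K$ with probability at most $1/4$.
\end{proof}

We apply this on $\R^{N\times K}$ to the map $\cS_TG=GT-XG$.

\begin{lem}\label{lem:sylvester}
Let $\|T\|\le R+1$, let $z_1,\dots,z_K$ be the eigenvalues of $T$, and let $\varrho,\delta\in(0,1]$. Then
\[
\det(\cS_T^T\cS_T+\varrho)\le(1+\delta)^{2N}\prod_{j=1}^K\det\big(A_{z_j}+C\sqrt\varrho/\delta\big).
\]
\end{lem}
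\begin{proof}
Only $K=2$ needs an argument. By the Schur decomposition of $T$, the complexification of $\cS_T$ is unitarily equivalent to $M_1$, where
\[
M_\varepsilon=\begin{pmatrix}z_1-X&0\\ \varepsilon\tau&z_2-X\end{pmatrix},\qquad|\tau|\le R+1 .
\]
By Cauchy--Binet, $\det(M^*M+\varrho)$ is the sum over $j$ of $\varrho^j$ times the sum of the squared moduli of the minors of $M$ of size $2N-j$. The matrices $M_1$ and $M_\varepsilon$ are conjugate by $\operatorname{diag}(1,\varepsilon)$. For $\varepsilon\le1$, this conjugation changes such a minor by a factor at most $\varepsilon^{-j}$. Hence
\[
\det(M_1^*M_1+\varrho)\le\det(M_\varepsilon^*M_\varepsilon+\varrho/\varepsilon^2).
\]
Take $\varepsilon=\varrho^{1/4}$ and use $M_\varepsilon^*M_\varepsilon\le(1+\delta)M_0^*M_0+(1+\delta^{-1})\varepsilon^2|\tau|^2$.
\end{proof}

\subsection{Negligible configurations.}

\begin{lem}\label{lem:rare}
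The following hold uniformly in the range \eqref{eq:range}.
\begin{enumerate}
\item[(a)] The probability that $X$ has at least two eigenvalues of modulus at least $r$, counted with multiplicity, is at most $N^{-D}e^{-NI(r)}$.
\item[(b)] The same bound holds for the event that some real eigenvalue of modulus at least $r$ has a unit eigenvector with $\|v\|_\infty>2L/\sqrt N$.
\item[(c)] $\P(s_{\min}(r-X)\le\sigma/\sqrt N)\le\sigma N^{C}e^{-NI(r)}$, with $C$ independent of $b$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition \ref{prop:good} we may work on $\cG_\sigma$. Fix $T\in\cT_r$ with $\|T\|\le R$ and eigenvalues $z_j$. Let $\mathcal E_T$ be the event that $\cG_\sigma$ holds and that some frame $V_0$ satisfies $|V_0T-XV_0|\le\sigma/\sqrt N$. On this event, apply Lemma \ref{lem:volume} with $G_0=\sqrt NV_0$, $h=\sigma$ and $\varrho=N^{22}\sigma^2$.

Each $G\in G_0+\mathcal K$ has a polar decomposition $G=\sqrt NVQ$ with $\|Q-1\|\le N^{-10}$ and $|V-V_0|\le N^{-10}$. Put $T'=QTQ^{-1}\in\cT_r$. Then
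\[
\cS_TG=\sqrt N(VT'-XV)Q .
\]
Since $|\cS_TG|\le4\sigma\sqrt N$, the definition of $\cG_\sigma$ gives $V\in U_\sigma$. Also $\varphi_\sigma(\cS_TG)\le2w^{\tilde\sigma}_{V,T'}$, where $\tilde\sigma=\sigma/(1-N^{-10})$.

Lemma \ref{lem:sylvester} with $\delta=1/N$, followed by the arithmetic--geometric mean inequality, gives
\begin{equation}\label{eq:detS}
\det(\cS_T^T\cS_T+\varrho)^{1/2}\le C|\det T|^N\sum_j(1+\Delta_{z_j}).
\end{equation}
Consider the set of all $G$ with $\|Q-1\|\le N^{-10}$. Its Lebesgue measure is at most $C(2\pi e)^{KN/2}$, because the standard Gaussian density is at least $c(2\pi e)^{-KN/2}$ on it. Under normalized Lebesgue measure on this set, $V$ is uniform and independent of $Q$. We take expectations and apply Proposition \ref{prop:upper} for each $Q$. Since $|T'|^2\ge\sum_j|z_j|^2$, we get
\begin{equation}\label{eq:ET}
\P(\mathcal E_T)\le CN\exp\Big(-N\sum_{j=1}^KI(|z_j|)\Big).
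\end{equation}

For (a), the real Schur form provides a frame with $K=2$ and $XV_0=V_0T_0$, where $T_0\in\cT_r$ and $\|T_0\|\le R$. Summing \eqref{eq:ET} over a $\sigma/\sqrt N$-net of such matrices gives the bound $N^{C(b)}e^{-2NI(r)}$. This suffices, because $NI(r)\ge cL^{2A}$.

For (b), argue in the same way with $K=1$. Now every $V$ that occurs has $B\ne\emptyset$. Proposition \ref{prop:upper} therefore contributes the extra factor $\P_V(B\neq\emptyset)^{1/2}\le e^{-cL^2}$.

For (c), take $K=1$ and $T=r$, so that no net is needed. On $\mathcal E_r$ the least eigenvalue of $A_r$ is at most $\varrho$, so
\[
\det(A_r+\varrho)\le2\varrho N^9\det(A_r+N^{-9}).
\]
This improves \eqref{eq:detS}, and hence \eqref{eq:ET}, by the factor $\sigma N^{16}$.
\end{proof}

\subsection{The signed count and the proof of the theorem.}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\xi$ be a standard Gaussian vector in $\R^N$, independent of $X$. Consider the equation
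\begin{equation}\label{eq:solve}
\sqrt N(z-X)u=\sigma\xi,\qquad|u|=1,\quad z\in\R .
\end{equation}
The map $(\sqrt Nu,z)\mapsto\sqrt N(z-X)u$ has Jacobian of modulus $\sqrt N|J(u,z)|$.

\emph{Step 1: a deterministic identity.} Fix $X$. For almost every $\xi$, the vector $\xi$ is not in the range of $z-X$ for any real eigenvalue $z$. Then the solutions of \eqref{eq:solve} correspond to the roots of $|u(z)|=1$, where
\[
u(z)=\sigma N^{-1/2}(z-X)^{-1}\xi ,
\]
and $|u(z)|\to\infty$ at each real eigenvalue. Clearing denominators shows that there are at most $2N$ solutions. By Sard's theorem, for almost every $\xi$ we have $J\ne0$ at all of them.

Put $H(z)=\sgn\det(z-X)\,\one_{\{|u(z)|<1\}}$. This function vanishes near real eigenvalues and equals $1$ for large $z$. Since
\[
\frac{\mathrm d}{\mathrm dz}|u(z)|^2=-2\langle u(z),(z-X)^{-1}u(z)\rangle,
\]
formula \eqref{eq:J} shows that $H$ jumps by $\sgn J$ at each solution. It is constant between solutions. Therefore, if $|u(r)|<1$,
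\begin{equation}\label{eq:degree}
\sum_{\text{solutions with }z>r}\sgn J(u,z)=1-H(r)=2\cdot\one_{\{\det(r-X)<0\}}.
\end{equation}

Let $\mathcal N$ be the sum of $\sgn J$ over the solutions with $u\in U_\sigma$ and $r<z\le R+1$. Suppose that $\cG_\sigma$ holds, that $|\xi|\le L\sqrt N$, and that $s_{\min}(r-X)>L\sigma$. Then $|u(r)|<1$, and every solution with $z>r$ is counted in $\mathcal N$. So $\mathcal N$ equals the right side of \eqref{eq:degree}.

In all cases $|\mathcal N|\le2N$. We apply Proposition \ref{prop:good}, and Lemma \ref{lem:rare}(c) with $N\sigma$ in place of $\sigma$. Taking $b$ large enough, we obtain
\begin{equation}\label{eq:count}
2\,\P(\det(r-X)<0)=\E\mathcal N+O(N^{-10}e^{-NI(r)}).
\end{equation}

\emph{Step 2: the mean of $\mathcal N$.} The area formula gives
\[
\E\mathcal N=\frac{2(\pi N)^{N/2}}{\Gamma(N/2)}\int_r^{R+1}\E_u\Big[\one_{U_\sigma}\,\E[J(u,z)w^\sigma_{u,z}]\Big]\dd z .
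\]
On $\cV_0$ we use Proposition \ref{prop:exact}. To treat $U_\sigma\setminus\cV_0$, put $M=(z-X)^T(z-X)+N^{-9}$. Then
\[
J^2\le\det(M|_{u^\perp})=\det M\cdot\langle u,M^{-1}u\rangle\le N^9z^{2N}\Delta_z,
\]
where $M|_{u^\perp}$ is the compression. So $|J|\le N^5z^N(1+\Delta_z)$. By Proposition \ref{prop:upper}, the set $U_\sigma\setminus\cV_0$ contributes a relative error $O(N^{-D})$. With \eqref{eq:fN}, we conclude that
\[
\E\mathcal N=\big(1+O(\ell N^{-1/2})\big)\int_r^{R+1}f_N(z)\,e^{\frac38\kappa_4(z^2-1)^2}\dd z .
\]
The mass of $f_N$ on $[r,\infty)$ has exponential tails on the scale $1/(N(r-1))$. We may therefore replace $z$ by $r$ in the last factor, and $R+1$ by $\infty$, at the cost of a relative error $O(1/N)$. By \eqref{eq:chi} and \eqref{eq:count}, $2\,\P(\det(r-X)<0)$ is given by \eqref{eq:main}. The same holds for $-X$, which satisfies the same hypotheses with the same $\kappa_4$.

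\emph{Step 3: conclusion.} Outside the event of Lemma \ref{lem:rare}(a), at most one eigenvalue has modulus at least $r$. Such an eigenvalue is real and simple. In that case $\alpha(X)>r$ if and only if $\det(r-X)<0$. Likewise, $\rho(X)>r$ if and only if exactly one of $\det(r-X)$ and $\det(r+X)$ is negative, and they cannot both be negative. This proves part 1. Part 2 follows from part 1, \eqref{eq:chi} and Lemma \ref{lem:rare}(a),(b).
\end{proof}

\section{The annealed integral}\label{sec:annealed}

This section proves Propositions \ref{prop:upper} and \ref{prop:exact}. We write $\sigma$ for any $\tilde\sigma\in[\sigma,2\sigma]$, which makes no difference below. Constants $C$ may depend on $R$ and on the law of $x$, but not on $\eta$ or $b$.

\subsection{One row.}
For $V\in U$, define the tensor $s_3$ and the numbers $s_4$ and $\epsilon$ by
\[
s_3=\sum_{j\in S}V_j^{\otimes3},\qquad s_4=\sum_{j\in S}|V_j|^4,\qquad\epsilon=|s_3|+s_4+\frac1N .
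\]
Then $|s_3|\le\ell N^{-1/2}$ and $s_4\le\ell N^{-1}$. In this subsection $(x_j)_{j\le N}$ are i.i.d.\ copies of $x$, representing the entries of a single row. We write $\He_n$ for the monic Hermite polynomials.

\begin{lem}\label{lem:llt}
Let $V\in U_\sigma$ and $|t|\le(R+2)L$. Put $w=\varphi_\sigma(t-\sum_{j\in S}x_jV_j)$ and $p(t)=\E w$.
\begin{enumerate}
\item[(i)] $p(t)=\gamma_\Gamma(t)\big(1+O(\epsilon(1+|t|^4))\big)$.
\item[(ii)] If $K=1$ and $B=\emptyset$, then
\[
\frac{p(t)}{\varphi(t)}=1+\frac{\kappa_3s_3}{6}\He_3(t)+\frac{\kappa_4s_4}{24}\He_4(t)+O\big(\ell(s_3^2+N^{-3/2})\big).
\]
\item[(iii)] Under the law with density $w/p(t)$, each $x_j$ with $j\in S$ has mean $V_j\cdot\Gamma^{-1}t+O(\ell/N)$. The covariance of $(x_j)_{j\in S}$ is at most $(1+\ell N^{-1/2})\mathrm{Id}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\zeta=\Gamma^{-1}t+i\lambda$, and extend the dot product bilinearly. Fourier inversion gives
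\begin{equation}\label{eq:fourier}
p(t)=\frac1{(2\pi)^K}\int_{\R^K}e^{\sigma^2\zeta\cdot\zeta/2-\zeta\cdot t}\prod_{j\in S}\E e^{(\zeta\cdot V_j)x}\dd\lambda .
\end{equation}
Taylor expansion gives $\sum_{j\in S}\Lambda(V_j\cdot\Gamma^{-1}t)=\frac12t\cdot\Gamma^{-1}t+o(1)$. By \eqref{eq:char}, the integrand therefore has modulus at most
\[
C\gamma_\Gamma(t)\exp\big(-c\Theta_V(\lambda)-\sigma^2|\lambda|^2/2\big).
\]
Since $V\in U_\sigma$, we have $\Theta_V(\lambda)>L^2$ for $L^2\le|\lambda|\le L^2/\sigma$. So the region $|\lambda|\ge L^2$ contributes $O(N^{-20}\gamma_\Gamma(t))$.

For $|\lambda|\le L^2$, Taylor expansion of $\Lambda$ shows that the integrand equals
\begin{equation}\label{eq:central}
e^{-\frac12t\cdot\Gamma^{-1}t-\frac12\lambda\cdot\Gamma\lambda}\Big(1+\frac{\kappa_3}6\sum_{j\in S}(\zeta\cdot V_j)^3+\frac{\kappa_4}{24}\sum_{j\in S}(\zeta\cdot V_j)^4+O\big(\ell(|s_3|^2+N^{-3/2})\big)\Big).
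\end{equation}
Integrating proves (i). It also proves (ii), because $\He_n(t)=\E(t+i\lambda)^n$ for a standard normal $\lambda$.

For (iii), insert $x_j$ or $x_jx_l$ in the expectation. This changes at most two factors in \eqref{eq:fourier}, so the estimate for $|\lambda|\ge L^2$ is unaffected. For $|\lambda|\le L^2$, the bracket in \eqref{eq:central} is $1+O(\ell N^{-1/2})$. Inserting $x_j$ multiplies the integrand by
\[
\Lambda'(\zeta\cdot V_j)=\zeta\cdot V_j+O(\ell/N),
\]
which gives the mean.

Now let $e\in\R^S$ be a unit vector, and put $y=\sum_je_jV_j$. Inserting $(\sum_je_jx_j)^2$ multiplies the integrand by
\[
\sum_je_j^2\Lambda''(\zeta\cdot V_j)+\Big(\sum_je_j\Lambda'(\zeta\cdot V_j)\Big)^2=1+(\zeta\cdot y)^2+O(\ell N^{-1/2}).
\]
The second moment of $\sum_je_jx_j$ is thus $1+(y\cdot\Gamma^{-1}t)^2-y\cdot\Gamma^{-1}y+O(\ell N^{-1/2})$. The square of its mean is $(y\cdot\Gamma^{-1}t)^2+O(\ell N^{-1/2})$. Subtracting gives the covariance bound.
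\end{proof}

The coordinates in $B$ enter through $Y=\sum_{j\in B}x_jV_j$. Its covariance is $\Sigma=1-\Gamma$, with trace $m=\beta/N\le\eta^2$, and $\E e^{s\cdot Y}\le e^{am|s|^2/2}$. The next lemma says that the effect of $Y$ cancels to second order. We write $x_B=(x_j)_{j\in B}$.

\begin{lem}\label{lem:conv}
Let $V\in U$, $t\in\R^K$ and $q=\sqrt m(1+|t|)$. For each fixed $C_0$,
\[
\E\Big[\gamma_\Gamma(t-Y)e^{\eta|Y|^2}\Big(1+\frac{C_0|x_B|^2}N\Big)\Big]\le\varphi(t)\exp\Big(C\Big(\eta m+q^2\min(1,q)+\frac kN\Big)\Big).
\]
\end{lem}
\begin{proof}
We may assume $m>0$. Define $Z$ by $e^Z=\gamma_\Gamma(t-Y)e^{\eta|Y|^2}/\varphi(t)$. Dropping nonpositive quadratic terms gives $Z\le Cm+Y\cdot\Gamma^{-1}t$. Hence $\E e^{2Z}\le e^{Cq^2}$. By Cauchy--Schwarz,
\[
\E e^Z\le e^{Cq^2},\qquad\E[e^Z|x_B|^2]\le Cke^{Cq^2}.
\]
This settles the case $q\ge1$. It also settles the term containing $x_B$ when $q\le1$.

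It remains to bound $\E e^Z$ for $q\le1$. The vector $Y'=Y/\sqrt m$ is uniformly sub-Gaussian, and
\[
Z=t\cdot Y+\tfrac12(m-t\cdot\Sigma t-|Y|^2)+\eta|Y|^2+O\big(q^3(1+|Y'|^2)\big).
\]
It follows that
\[
\E Z=-\tfrac12t\cdot\Sigma t+\eta m+O(q^3),\qquad\E Z^2=t\cdot\Sigma t+O(q^3).
\]
Moreover $|Z|\le Cq(1+|Y'|^2)$ and $Z\le C(1+|Y'|)$. Taylor's formula now gives $\E e^Z\le1+\eta m+Cq^3$.
\end{proof}

\subsection{Determinants with independent rows.}
The second moment of a determinant with independent rows depends only on the first two moments of the rows. For i.i.d.\ entries this fact is central in \cite{BCG}. We need the following inequality.

\begin{lem}\label{lem:det}
Let $M\in\C^{N\times N}$ have independent rows, with means $\bar m_i$ and covariances at most $(c_i/N)\mathrm{Id}$. Then, for $\varrho>0$,
\[
\E\det(MM^*+\varrho)\le(1+\sqrt\varrho)^N\int_0^\infty e^{-s}\prod_{i=1}^N\Big(|\bar m_i|^2+\sqrt\varrho+\frac{c_is}N\Big)\dd s .
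\]
\end{lem}
\begin{proof}
Expand $\det(MM^*+\varrho)$ as the sum, over sets $E$ of indices, of $\varrho^{\#E}$ times the Gram determinant of the rows outside $E$. A Gram determinant is a nonnegative Hermitian form in each row. Its expectation is therefore linear and monotone in the second-moment matrix of each row, and we may replace that matrix by $\bar m_i\bar m_i^*+(c_i/N)\mathrm{Id}$.

Expanding again, we choose a set $F\subset E^c$ of rows that are isotropic. Each other row $i\notin E$ equals $\bar m_i$. Put $e=\#E$ and $f=\#F$. Adding the isotropic rows one at a time multiplies the expected Gram determinant by
\[
(e+f)(e+f-1)\cdots(e+1)\prod_{i\in F}\frac{c_i}N .
\]
By Hadamard's inequality, the Gram determinant of the deterministic rows is at most $\prod|\bar m_i|^2$. Finally,
\[
\frac{(e+f)!}{e!}\le\binom Nef!\le\varrho^{-e/2}(1+\sqrt\varrho)^N\int_0^\infty e^{-s}s^f\dd s .
\]
Summing over $E$ and $F$ gives the claim.
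\end{proof}

We will also use
\begin{equation}\label{eq:gamma}
\int_0^\infty e^{-s}(1+s/N)^N\dd s=\sum_{j=0}^N\binom Nj\frac{j!}{N^j}\le N+1 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:upper}.}
Put $\Xi=\sum_j|g_j|^2\min(1,\eta|g_j|)$ and
\[
\Err(V)=\eta\beta+\frac{\beta\,\Xi}N+N\epsilon\,(1+Ns_4).
\]
The proposition follows by Cauchy--Schwarz from the next two lemmas, since
\[
\prod_i\varphi(t_i)=(2\pi)^{-KN/2}e^{-N|T|^2/2}.
\]

\begin{lem}\label{lem:pointwise}
If $\eta$ is small enough, then for $V\in U_\sigma$, and for $T$ and $z$ as in Proposition \ref{prop:upper},
\[
\E[(1+\Delta_z)w^\sigma_{V,T}]\le CN\,e^{C\Err(V)}\prod_i\varphi(t_i).
\]
\end{lem}
\begin{proof}
Write $w_i=\varphi_\sigma(t_i-V^Tx_i)$, $x_{iB}=(x_{ij})_{j\in B}$ and $Y_i=\sum_{j\in B}x_{ij}V_j$. The rows stay independent under the weight $\prod_iw_i$. Call row $i$ \emph{frozen} if $i\in B$ or $|Y_i|>L$. We condition on every $x_{iB}$ and on all frozen rows, and apply Lemma \ref{lem:det} to $M=z-X$ with $\varrho=N^{-9}$.

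For a frozen row, $c_i=0$ and $|\bar m_i|^2+\sqrt\varrho\le C(1+|x_i|^2)$.

For any other row, Lemma \ref{lem:llt}(iii) applies at $t=t_i-Y_i$. If $A$ is a large enough absolute constant, it allows us to take $c_i=|z|^2$. Writing $\bar x_i$ for the conditional mean of $x_i$, it also gives
\[
|\bar m_i|^2=|z|^2-\frac{2\bar x_{ii}\operatorname{Re}z}{\sqrt N}+\frac{|\bar x_i|^2}N\le|z|^2+\frac CN\big(1+|g_i|^2+|Y_i|^2+|x_{iB}|^2\big).
\]

Define
\[
F_i=\begin{cases}C(1+|x_i|^2)&\text{if row $i$ is frozen},\\[2pt] 1+\frac CN(1+|g_i|^2+|Y_i|^2+|x_{iB}|^2)&\text{otherwise},\end{cases}
\]
so that $F_i\ge1$. The $i$th factor in Lemma \ref{lem:det} is at most $|z|^2(1+s/N)F_i$. The average over the conditioning factorizes over rows. By \eqref{eq:gamma},
\begin{equation}\label{eq:rows}
\E[(1+\Delta_z)w^\sigma_{V,T}]\le CN\prod_i\E[w_iF_i].
\end{equation}

\emph{Rows in $S$.} Here $|t_i|\le(R+1)L$. By Cauchy--Schwarz and the sub-Gaussian tail of $Y_i$, the event $|Y_i|>L$ contributes at most $CN\sigma^{-K}e^{-cL^2/\eta^2}$. This is at most $N^{-2}\varphi(t_i)$ if $\eta$ is small.

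On the event $|Y_i|\le L$ we have $|t_i-Y_i|^4\le C(|g_i|^4+L^2|Y_i|^2)$, and $C\epsilon L^2\le\eta/2$. Thus Lemma \ref{lem:llt}(i) gives
\[
\E[w_iF_i\mid x_{iB}]\le e^{C\epsilon(1+|g_i|^4)}\,\gamma_\Gamma(t_i-Y_i)\,e^{\eta|Y_i|^2}\Big(1+\frac{C|x_{iB}|^2}N\Big).
\]
We apply Lemma \ref{lem:conv}. Its parameter $q$ satisfies $q^2\min(1,q)\le Cm\big(\eta+|g_i|^2\min(1,\eta|g_i|)\big)$. Multiplying over $i\in S$, and using $k\le\eta\beta$, we obtain
\[
\prod_{i\in S}\frac{\E[w_iF_i]}{\varphi(t_i)}\le e^{C\Err(V)}.
\]

\emph{Rows in $B$.} For all $y,s\in\R^K$,
\begin{equation}\label{eq:chernoff}
\varphi_\sigma(y)\le\sigma^{-K}e^{-s\cdot y+\sigma^2|s|^2/2}.
\end{equation}
Assumption \ref{ass} implies, for real $\theta$,
\[
\Lambda(\theta)\le\frac{\theta^2}2+C\theta^2\min(1,|\theta|),\qquad\E[x^2e^{\theta x}]\le C(1+\theta^2)e^{\Lambda(\theta)}.
\]
The second bound follows from the entropy inequality, since the tilted law has relative entropy at most $\Lambda(2\theta)$. Take $s=t_i$ in \eqref{eq:chernoff}. As $|g_i|\le\eta\sqrt N$, we have $|t_i\cdot V_j|\le C\eta|g_j|$. Therefore
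\[
\E[w_iF_i]\le CN\sigma^{-K}\exp\Big(-|t_i|^2+\sum_j\Lambda(t_i\cdot V_j)\Big)\le\varphi(t_i)\exp\Big(CbL+\frac{C|g_i|^2\,\Xi}N\Big).
\]
For large $N$ we have $kbL\le\eta\beta$. So these rows also contribute a factor at most $e^{C\Err(V)}$ in \eqref{eq:rows}.
\end{proof}

\begin{lem}\label{lem:entropy}
For every $C_0$, if $\eta$ is small enough then $\E_V[\one_Ue^{C_0\Err(V)}]\le C$.
\end{lem}
\begin{proof}
Let $G\in\R^{N\times K}$ have independent standard Gaussian rows $G_j$. Then $G=V(G^TG)^{1/2}$, with $V$ uniform and independent of $G^TG$. The event $G^TG\ge N\,\mathrm{Id}$ has probability bounded below, and on it $|G_j|\ge|g_j|$ for all $j$. Hence, for a nonnegative function that is nondecreasing in each $|g_j|$, the expectation under $\P_V$ is at most $C$ times its Gaussian expectation.

For a Gaussian row, and an absolute constant $C_1$,
\[
\E e^{\frac14|G_1|^2\one_{\{|G_1|>L\}}}\le1+\frac1N,\qquad\E e^{\frac14|G_1|^2\min(1,\eta|G_1|)}\le e^{C_1\eta/4}.
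\]
It follows that
\begin{equation}\label{eq:moments}
\E_Ve^{\beta/4}\le C,\qquad\E_Ve^{(\Xi-C_1\eta N)_+/4}\le C .
\end{equation}
On $U$ we have
\[
\frac{\beta\,\Xi}N\le C_1\eta\beta+\eta^2(\Xi-C_1\eta N)_+ .
\]
So \eqref{eq:moments} controls the first two terms of $\Err$ when $\eta$ is small.

For the third term, put $\mu_6=N^{-1}\sum_j\min(|g_j|,L)^6$. By Hoeffding's inequality and the comparison above, $\P_V(\mu_6>C_2)\le Ce^{-N/\ell}$ for a suitable constant $C_2$. The third term never exceeds $\ell\sqrt N$, so this event is negligible.

If $\mu_6\le C_2$, then $Ns_4\le C$, and the third term is at most $C(1+N|s_3|)$. The law of $V$ is invariant under independent sign changes of its rows. Given the rows up to sign, each entry of $Ns_3=N^{-1/2}\sum_{j\in S}g_j^{\otimes3}$ is a Rademacher sum with variance at most $\mu_6$. Every fixed exponential moment of the third term is therefore bounded. H\"older's inequality completes the proof.
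\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}.}
Let $\cV_0$ be the set of $u\in U_\sigma$ such that $B=\emptyset$ and
\[
\Big|\sum_ig_i\Big|+\Big|\sum_ig_i^3\Big|+\Big|\sum_ig_i^4-3N\Big|\le L^{10}\sqrt N .
\]
The representation of $u$ as a normalized Gaussian vector, together with Proposition \ref{prop:good}, gives $\P_V(\cV_0^c)\le N^{-D}$ for every $D$.

Let $u\in\cV_0$, so that $t_i=zg_i$. By the first expression in \eqref{eq:J}, $J$ is affine in each row of $X$. Hence
\[
\E[J(u,z)w^\sigma_{u,z}]=\det\big((z-\bar X)P+uu^T\big)\prod_ip(zg_i),
\]
where $\bar X$ is the mean of $X$ under the normalized weight.

By Lemma \ref{lem:llt}(iii), $\bar X=zuu^T+E$, where every entry of $E$ is $O(\ell N^{-3/2})$. Both $|E|$ and $\tr(PEP)$ are then $O(\ell N^{-1/2})$. The determinant is therefore
\[
z^{N-1}\det(1-PEP/z)=z^{N-1}\big(1+O(\ell N^{-1/2})\big).
\]
On $\cV_0$ we have $s_3=O(\ell/N)$ and $s_4=3/N+O(\ell N^{-3/2})$. We also have
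\[
\sum_i\He_3(zg_i)=O(\ell\sqrt N),\qquad\sum_i\He_4(zg_i)=3N(z^2-1)^2+O(\ell\sqrt N).
\]
Lemma \ref{lem:llt}(ii) now gives
\[
\sum_i\log\frac{p(zg_i)}{\varphi(zg_i)}=\frac{\kappa_4}{24}\cdot\frac3N\cdot3N(z^2-1)^2+O(\ell N^{-1/2}).
\]
The main term is $\frac38\kappa_4(z^2-1)^2$, and $\prod_i\varphi(zg_i)=(2\pi)^{-N/2}e^{-Nz^2/2}$. This proves the proposition.\qed

\section{Localized and structured frames}\label{sec:exclude}

Proposition \ref{prop:good} follows from the choice of $R$ and the two lemmas below. Without the Sharp Hypothesis, they give $\P(\cG_\sigma^c)\le e^{-c_1N}$ for some $c_1>0$, and we choose $r_0$ with $I(r_0)\le c_1/2$.

\subsection{Localized frames.}
This is the only step that uses the Sharp Hypothesis or the smallness of $r_0-1$. It is an estimate on the exponential scale, which is the scale of \cite{Han2}, and we include a proof of the form we need.

\begin{lem}\label{lem:localized}
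Consider the event that $|VT-XV|\le L\sigma$ for some frame $V\notin U$ and some $T\in\cT_r$. For $r\ge1$, its probability is at most $e^{-cN}$. Under the Sharp Hypothesis, it is at most $e^{-N(I(r)+c)}$ for $1\le r\le r_0$. Here $c>0$ does not depend on $r$ or $b$.
\end{lem}
\begin{proof}
We fix constants $\delta$, $\varrho$ and $\sigma_1$, in this order, each small compared with the preceding ones and with $\eta$. Take a finite $\delta\sigma_1/2$-net of $\cT_1$. On the event in question, some element of the net, again called $T$, satisfies
\[
\|T\|\ge r-\delta,\qquad|VT-XV|\le\delta\sigma_1 .
\]
It suffices to treat one such $T$.

\emph{Step 1: the determinant.} Let $\varrho'=C\sqrt\varrho/\delta$ be the regularization in Lemma \ref{lem:sylvester}, and choose $\varrho$ so that $\sqrt{\varrho'}\le\delta$. For $|z|\ge1$, Lemma \ref{lem:det} and \eqref{eq:gamma} give
\[
\E\det(A_z+\varrho')\le(N+1)(1+\delta)^{2N}|z|^{2N}.
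\]
By Jensen's inequality, $f=N^{-1}\log\det(A_z+\varrho')$ has mean at most $2\log|z|+C\delta$.

We claim that $\P(f>\E f+\delta)\le Ce^{-c'N^2}$; the argument is that of \cite{GZ}. The function $s\mapsto\log(s^2+\varrho')$ is a difference of two even convex Lipschitz functions. Thus $f$ is a difference of two convex functions of $(x_{ij})$, each with Lipschitz constant $O(1/N)$. Talagrand's inequality \cite{Tal} states that a convex $1$-Lipschitz function of independent variables bounded by $R'$ deviates from its mean by $y$ with probability at most $Ce^{-cy^2/R'^2}$. This proves the claim for bounded entries.

In general, truncating the entries at $R'$ changes $f$ by
\[
O\Big(\frac1N\Big(\sum_{i,j}x_{ij}^2\one_{\{|x_{ij}|>R'\}}\Big)^{1/2}\Big).
\]
For large $R'$ this is at most $\delta/4$, both in expectation and with probability $1-e^{-c'N^2}$. The claim follows.

By Lemma \ref{lem:sylvester}, outside an event of probability $Ce^{-c'N^2}$,
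\begin{equation}\label{eq:softdet}
\det(\cS_T^T\cS_T+\varrho)^{1/2}\le e^{C\delta N}|\det T|^N .
\end{equation}

\emph{Step 2: reduction to an integral.} Apply Lemma \ref{lem:volume} with $\sigma_1$ in place of $\sigma$, with $G_0=\sqrt NV$ and with $h=\delta\sigma_1\sqrt N$. If $\sigma_1\le\delta\sqrt\varrho/3$, every $G\in G_0+\mathcal K$ is within $\delta\sqrt N$ of $G_0$. Since $V\notin U$, such a $G$ lies in the deterministic set
\[
\mathcal A=\Big\{G:\ \|G^TG/N-1\|\le3\delta,\quad\sum_i|G_i|^2\one_{\{|G_i|>L/2\}}\ge\eta^2N/4\Big\}.
\]
For $W=G/\sqrt N$, put $p_W(y)=\E\varphi_{\sigma_1}(y-W^Tx_1)$. By \eqref{eq:softdet}, the probability to be bounded is at most
\begin{equation}\label{eq:softint}
Ce^{-c'N^2}+e^{C\delta N}|\det T|^N\int_{\mathcal A}\prod_ip_W(T^TG_i)\dd G .
\end{equation}

\emph{Step 3: removing the dependence on $W$.} Let $a'=a(1+3\delta)+\sigma_1^2$. The densities $p_W$ are uniformly Lipschitz. By \eqref{eq:chernoff}, they are bounded by
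\[
\bar p(y)=\sigma_1^{-K}e^{-|y|^2/2a'}.
\]
For a unit vector $e$ and $0\le\theta<1/(2a')$, writing $e^{\theta(e\cdot y)^2}$ as a Gaussian average of linear exponentials gives
\begin{equation}\label{eq:square}
\int p_W(y)e^{\theta(e\cdot y)^2}\dd y\le(1-2\theta a')^{-1/2}.
\end{equation}
Fix $\delta'>0$. By Arzel\`a--Ascoli, there is a finite list of these densities, independent of $N$, such that every $p_W$ is within $\delta'$ in sup norm of some member $p$ of the list. Then $p_W\le\hat p:=\min(p+\delta',\bar p)$.

We bound the integrand in \eqref{eq:softint} by $\sum_{\hat p}\prod_i\hat p(T^TG_i)$ and substitute $y_i=T^TG_i$. The Jacobian cancels the factor $|\det T|^N$.

Let $e$ be a unit vector with $|Te|=\|T\|$. Note that $\|T^{-1}\|\le C$, because $|\det T|\ge1$. For any fixed $L_1$ and large $N$, the image of $\mathcal A$ satisfies
\[
\sum_i(e\cdot y_i)^2\ge N(r^2-C\delta),\qquad\sum_i|y_i|^2\one_{\{|y_i|>L_1\}}\ge c\eta^2N .
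\]
Under the Sharp Hypothesis, take $\theta=(1-r^{-2})/2$ and $\theta'=1/(4r_0^2)$. Otherwise take $\theta=0$ and $\theta'=1/(4a)$. In both cases $\theta+\theta'$ is smaller than $1/(2a')$ by a fixed amount. Choosing $L_1$ large and then $\delta'$ small, we get from \eqref{eq:square}
\[
\int\hat p(y)\exp\big(\theta(e\cdot y)^2+\theta'|y|^2\one_{\{|y|>L_1\}}\big)\dd y\le(1-2\theta a')^{-1/2}+\delta .
\]
By the exponential Chebyshev inequality, the second term of \eqref{eq:softint} is at most a constant times
\[
\exp\Big(-N\Big[\theta r^2+\tfrac12\log(1-2\theta)+c\theta'\eta^2-C\delta\Big]\Big).
\]
The first two terms in the bracket sum to $I(r)$ under the Sharp Hypothesis, and to $0$ otherwise. Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Structured frames.}
The last lemma follows the net argument of \cite{RV1,RV2}.

\begin{lem}\label{lem:structured}
With probability at least $1-N^{-N/4}$, either $\|X\|>R$ or there are no $V\in U\setminus U_\sigma$ and $T$ with $\|T\|\le R+1$ and $|VT-XV|\le L\sigma$. Moreover, $\P_V(U\setminus U_\sigma)\le N^{-N/4}$ for $K=1$.
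\end{lem}
\begin{proof}
The range $[\sqrt N/(R_1L),L^2/\sigma]$ of $\mathrm D(V)$ is covered by $O(\log N)$ intervals $[H,2H]$ with $\sqrt N/(R_1L)\le H\le L^2/\sigma$. Fix one of them, and put $\varepsilon=L^3/H$. Then $\varepsilon\ge L\sigma$.

We may replace $(V,T)$ by $(VO,O^TTO)$ with $O$ orthogonal. So we may assume that the infimum defining $\mathrm D(V)$ is attained on the first coordinate axis. Let $\mathcal C_H$ be the set of such $V\in U$ with $\mathrm D(V)\in[H,2H]$.

\emph{Covering $\mathcal C_H$.} Let $V\in\mathcal C_H$. By the definition of $d$, there is $y$ with $1/R_1\le|y|\le2R_1$ and
\[
\sum_{j\in S}\big(1-\cos(y\,\mathrm D(V)V_{j1})\big)\le CL^2 .
\]
So the vector $y\,\mathrm D(V)(V_{j1})_{j\in S}$ is within $CL$ of a point of $2\pi\mathbb Z^S$ of norm at most $CH$. The number of such lattice points is at most
\[
\big(C(1+H/\sqrt N)\big)^N\le(CLH/\sqrt N)^N .
\]
To determine $V$ to precision $C\varepsilon$, we must also specify:
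\begin{itemize}
\item the set $B$, in at most $2^N$ ways;
\item the scalar $y\,\mathrm D(V)$, in polynomially many ways;
\item the entries $(V_{j1})_{j\in B}$, in $(C/\varepsilon)^k=e^{o(N)}$ ways, since $k\le N/L^2$;
\item if $K=2$, the second column, in $(C/\varepsilon)^N$ ways.
\end{itemize}
Hence $\mathcal C_H$ has a $C\varepsilon$-net, contained in $\mathcal C_H$, of size at most
\begin{equation}\label{eq:net}
(CLH/\sqrt N)^N(C/\varepsilon)^{(K-1)N}.
\end{equation}
For $K=1$, a cap of radius $C\varepsilon$ has measure at most $(C\varepsilon)^{N-1}$. Since $H\varepsilon=L^3$, this proves the second assertion.

\emph{One net point.} Let $V\in\mathcal C_H$, and let $\xi$ be standard Gaussian in $\R^K$. By \eqref{eq:char}, the density of $V^Tx_1+\varepsilon\xi$ is at most
\[
\int_{\R^K}e^{-c\Theta_V(\lambda)-\varepsilon^2|\lambda|^2/2}\dd\lambda\le C+CH^Ke^{-cL^2}+C\varepsilon^{-K}e^{-L^6/4}\le C .
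\]
The three terms come from $|\lambda|\le L^2$, where we use \eqref{eq:lowfreq}, from $L^2\le|\lambda|<H$, and from $|\lambda|\ge H$.

Add independent copies of $\varepsilon\xi$ to the rows of $\sqrt NXV$. The added noise has norm at most $2\varepsilon\sqrt N$ with probability at least $1/2$. A ball of radius $C\varepsilon\sqrt N$ in $\R^{KN}$ has volume at most $(C'\varepsilon)^{KN}$. Therefore, for each fixed $T$,
\[
\P(|VT-XV|\le C\varepsilon)\le(C''\varepsilon)^{KN}.
\]

On $\{\|X\|\le R\}$, moving $V$ to the net, and $T$ to an $\varepsilon$-net of polynomial size, increases $|VT-XV|$ by at most $C\varepsilon$. By \eqref{eq:net}, a union bound gives
\[
(CLH\varepsilon/\sqrt N)^N=(CL^4/\sqrt N)^N .
\]
Summing over $H$ and $K$ completes the proof.
\end{proof}

\end{document}
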